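\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\di{\diamond}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}

\begin{document}

\title{\bf Measure-Valued Selection Equations:\\
A Short Proof of the Survival of the Fittest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackleh, Cleveland and Thieme proved that solutions of a measure-valued pure selection model concentrate on the strategies of largest carrying capacity. We give a short proof of their theorem. The inequality $e^y\ge 1+y$ shows that the total population, once it stops decreasing, never decreases again. It therefore has a limit, and two exponential estimates finish the argument. The proof uses no a priori bounds, Lyapunov functions or derivatives of the vital rates, and it makes their ordering assumption on the reproduction numbers unnecessary. As an application, we rederive their convergence theorem for finitely many strategies and small mutations.
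\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question of evolutionary game theory is which strategies remain in a population after selection has acted for a long time. Cleveland and Ackleh \cite{CA} describe the population by a finite nonnegative Borel measure $\mu(t)$ on a compact metric space $Q$ of strategies. It evolves according to
\begin{equation}
\label{M}
\mu'(t)(E)=\int_Q B(\bar\mu(t),q)\,\gamma(q)(E)\,\mu(t)(dq)-\int_E D(\bar\mu(t),q)\,\mu(t)(dq)
\end{equation}
for all Borel sets $E\subseteq Q$. In this equation $\bar\mu(t)=\mu(t)(Q)$ is the size of the population, $B$ and $D$ are per capita birth and death rates, and the probability measure $\gamma(q)$ distributes the offspring of a parent with strategy $q$. Without mutation, $\gamma(q)=\delta_q$, and \eqref{M} becomes the pure selection equation
\begin{equation}
\label{selection}
\mu'(t)(E)=\int_E G(\bar\mu(t),q)\,\mu(t)(dq),\qquad G=B-D.
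\end{equation}

Extending \cite{AFT,AMHF}, Ackleh, Cleveland and Thieme \cite[Thms.~4.9 and 4.15]{ACT} showed that solutions of \eqref{selection} concentrate on the strategies of largest carrying capacity, provided that one of these lies in the support of $\mu(0)$. They estimate quotients $\mu(t)(U)^\xi/\mu(t)(V)$ for suitable neighborhoods $U$ and $V$, and combine this with a covering argument, the fluctuation lemma and a measurable selection theorem. The quotient estimate requires the fittest strategies to have the largest reproduction number at all relevant population sizes; this is (A4) below.

The shortest earlier route known to us was developed for equations for densities, and is the closest to ours. It goes back to Perthame and Barles \cite{P,PB}; see also \cite{BMP} and \cite[Appendix]{LP}. One first bounds $\bar\mu$ from above and away from zero, and then differentiates a second time,
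\begin{equation}
\label{second}
\bar\mu''=\int_Q G(\bar\mu,q)^2\,\mu(dq)+\bar\mu'\int_Q \partial_s G(\bar\mu,q)\,\mu(dq).
\end{equation}
If $\partial_sG$ is bounded above by a negative constant, the negative part of $\bar\mu'$ decays exponentially. Hence $\bar\mu$ has bounded variation and converges, and it remains to identify the limit. Other proofs use Lyapunov functionals adapted to particular forms of $G$ \cite{BB,JR,PT}. Under the hypotheses of \cite{ACT}, however, $\partial_sG$ need not exist everywhere, it may vanish, and some strategies may be unable to grow at any population size.

We replace the a priori bounds, the second differentiation and the variation estimate by a single inequality, \eqref{key} below, which shows that $\bar\mu$ is eventually monotone. For smooth rates this monotonicity can also be read off from \eqref{second}, so the idea is implicit in \cite{P,PB}. Identifying the limit by exponential growth and decay is standard; see, e.g., \cite[Sec.~2.1]{PT}. What we contribute is the following:
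\begin{itemize}
\item[1)] The convergence of $\bar\mu$ is proved in a few lines, from the continuity of $G$ and its monotonicity in the population size alone.
\item[2)] The theorems of \cite{ACT} on pure selection are obtained in full, for one or many fittest strategies, and without (A4).
\item[3)] An explicit formula takes the place of the measurable selection theorem.
\end{itemize}

Section \ref{sec:ass} lists the hypotheses. Section \ref{sec:pure} contains the main theorem and its complete proof. Section \ref{sec:disc} is an application to small mutations on a finite strategy space, and section \ref{sec:concl} closes with some remarks. No result of \cite{ACT} is used.

\section{Assumptions and background material}
\label{sec:ass}

We write $d$ for the metric of $Q$, $\cM_+$ for the finite nonnegative Borel measures on $Q$, and $\|f\|_\infty$ for the supremum norm of $f\in C(Q)$.

\subsection{Birth and Mortality Rates}

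The hypotheses, and their labels, are those of \cite{ACT}.
\begin{itemize}
\item[{\bf (A1)}] The function $B:\R_+\times Q\to\R_+$ is continuous. In its first variable it is nonincreasing and, uniformly in $q$, locally Lipschitz.
\item[{\bf (A2)}] The function $D:\R_+\times Q\to(0,\infty)$ is continuous. In its first variable it is nondecreasing and, uniformly in $q$, locally Lipschitz.
\item[{\bf (A3)}] Let $\cR=B/D$. If $\cR(0,q)\ge1$, the equation $\cR(s,q)=1$ has exactly one solution $s=K(q)\ge0$. Otherwise we put $K(q)=0$.
\end{itemize}
Thus $G=B-D$ is continuous, $G(s,q)$ is nonincreasing in $s$, and
\begin{equation}
\label{sign}
G(s,q)>0\ \text{ if } 0\le s<K(q),\qquad G(s,q)<0\ \text{ if } s>K(q).
\end{equation}
The {\em carrying capacity} $K$ is continuous, because the sets $\{K>c\}=\{G(c,\cdot)>0\}$ for $c\ge0$ and $\{K<c\}=\{G(c,\cdot)<0\}$ for $c>0$ are open. We set
\[
K^\di=\max_Q K,\qquad Q^\di=\{q\in Q;\ K(q)=K^\di\},
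\]
and call the elements of the compact set $Q^\di$ the {\em fittest strategies}. The next hypothesis is imposed in \cite{ACT}. We record it only for comparison.
\begin{itemize}
\item[{\bf (A4)}] $\cR(s,q^\di)>\cR(s,q)$ whenever $q^\di\in Q^\di$, $q\notin Q^\di$ and $\min_QK\le s\le K^\di$.
\end{itemize}

\subsection{Solutions}

A {\em solution} of \eqref{selection} is a function $\mu:\R_+\to\cM_+$ that is continuously differentiable in total variation and satisfies the equation. By \cite{CA}, there is exactly one for each initial measure; our arguments apply to any given solution and do not rely on this.

The integrating factor $w(t)=\exp\big(-\int_0^tG(\bar\mu(\tau),\cdot)\,d\tau\big)$ is continuously differentiable with values in $C(Q)$, and $(w\mu)'=0$ by the product rule. Hence
\begin{equation}
\label{rep}
\mu(t)(E)=\int_E\exp\Big(\int_r^tG(\bar\mu(\tau),q)\,d\tau\Big)\mu(r)(dq),\qquad 0\le r\le t.
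\end{equation}
In particular, a set of positive initial measure has positive measure at all times.

\section{Pure Selection Dynamics}
\label{sec:pure}

\begin{definition}[\cite{ACT}]
A strategy $q$ is an {\bf Asymptotically Stable Strategy (ASS)} if there is a number $c_q$ such that every solution with $q\in\operatorname{supp}\mu(0)$ converges to $c_q\delta_q$ in the weak$^*$ topology.
\end{definition}

Part (c) of the following theorem is \cite[Thm.~4.9]{ACT} without (A4). The condition on $\mu(0)$ holds whenever the support of $\mu(0)$ meets $Q^\di$.

\begin{theorem}
\label{main}
Assume (A1)--(A3). Let $\mu$ be a solution of \eqref{selection} with $\mu(0)(U)>0$ for every open set $U\supseteq Q^\di$. Then the following hold as $t\to\infty$.
\begin{itemize}
\item[(a)] $\bar\mu(t)\to K^\di$.
\item[(b)] $\mu(t)(Q\setminus U)\to0$ exponentially for every open set $U\supseteq Q^\di$.
\item[(c)] If $Q^\di=\{q^\di\}$, then $\mu(t)\to K^\di\delta_{q^\di}$ in the weak$^*$ topology. Thus $q^\di$ is an ASS.
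\end{itemize}
\end{theorem}

The proof rests on one observation about the total population.

\begin{proposition}
\label{monotone}
Assume (A1)--(A2) and let $\mu$ be a solution of \eqref{selection}. If $\bar\mu'(a)\ge0$ for some $a\ge0$, then $\bar\mu$ is nondecreasing on $[a,\infty)$. Consequently, $\lim_{t\to\infty}\bar\mu(t)$ exists in $[0,\infty]$.
\end{proposition}

\begin{proof}
Let $t>a$, and let $\bar\mu$ attain its maximum over $[a,t]$ at $r$. It suffices to show that $\bar\mu(t)\ge\bar\mu(r)$, and we may suppose that $r<t$. Then $\bar\mu'(r)\ge0$, since either $r=a$ or $r$ is an interior maximum. For $\tau\in[r,t]$ we have $\bar\mu(\tau)\le\bar\mu(r)$ and so $G(\bar\mu(\tau),q)\ge G(\bar\mu(r),q)$. By \eqref{rep}, the inequality $e^y\ge1+y$, and \eqref{selection} with $E=Q$,
\begin{equation}
\label{key}
\bar\mu(t)\ge\int_Q\big[1+(t-r)\,G(\bar\mu(r),q)\big]\,\mu(r)(dq)
=\bar\mu(r)+(t-r)\,\bar\mu'(r)\ge\bar\mu(r).
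\end{equation}
If there is no $a$ with $\bar\mu'(a)\ge0$, then $\bar\mu$ is decreasing. So the limit exists in either case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=\lim_{t\to\infty}\bar\mu(t)\in[0,\infty]$.

\medskip\noindent
{\em Step 1: $L\ge K^\di$.}
Otherwise choose $c\in(L,K^\di)$, and $r$ such that $\bar\mu\le c$ on $[r,\infty)$. By \eqref{sign} and compactness, there is $\eta>0$ such that the open set $U=\{G(c,\cdot)>\eta\}$ contains $Q^\di$. So $\mu(r)(U)>0$, and \eqref{rep} gives the contradiction
\[
c\ge\mu(t)(U)\ge e^{\eta(t-r)}\mu(r)(U)\to\infty .
\]

\noindent
{\em Step 2: If $F\subseteq Q$ is compact and $K<L$ on $F$, then $\mu(t)(F)\to0$ exponentially.}
We may take $F$ nonempty. Choose $c\in(\max_FK,L)$, and $r$ such that $\bar\mu\ge c$ on $[r,\infty)$. By \eqref{sign} and compactness, $G(c,\cdot)\le-\eta$ on $F$ for some $\eta>0$. Now \eqref{rep} gives
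\[
\mu(t)(F)\le e^{-\eta(t-r)}\mu(r)(F),\qquad t\ge r.
\]

If $L>K^\di$, Step 2 with $F=Q$ yields $L=0$, which is absurd. So $L=K^\di$, which is (a), and Step 2 with $F=Q\setminus U$ is (b). For (c), let $f\in C(Q)$, $\epsilon>0$ and $U=\{|f-f(q^\di)|<\epsilon\}$. By (a) and (b),
\[
\Big|\int_Qf\,d\mu(t)-f(q^\di)\bar\mu(t)\Big|
\le\epsilon\bar\mu(t)+2\|f\|_\infty\,\mu(t)(Q\setminus U)\to\epsilon K^\di .
\]
Since $\epsilon$ is arbitrary, $\int_Qf\,d\mu(t)\to K^\di f(q^\di)$.
\end{proof}

When there are several fittest strategies, the solution approaches the set of equilibria
\[
\cM^\di=\{\nu\in\cM_+;\ \nu(Q)=\nu(Q^\di)=K^\di\}.
\]
The next statement is \cite[Thm.~4.15]{ACT}, again without (A4), and with continuity in $t$ in place of measurability.

\begin{theorem}
\label{several}
Under the hypotheses of Theorem \ref{main}, there is a function $\mu^\di:\R_+\to\cM^\di$ such that $\mu^\di(\cdot)(E)$ is continuous for every Borel set $E$, and $\mu(t)-\mu^\di(t)\to0$ in the weak$^*$ topology as $t\to\infty$.
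\end{theorem}

\begin{proof}
Take a dense sequence $(q_k)$ in $Q^\di$. Put $\pi(q)=q$ for $q\in Q^\di$. For other $q$, let $\pi(q)$ be the first $q_k$ with $d(q,q_k)<2d(q,Q^\di)$. Then $\pi:Q\to Q^\di$ is a Borel map, and
\[
\mu^\di(t)(E)=\frac{K^\di}{\bar\mu(t)}\,\mu(t)\big(\pi^{-1}(E)\big)
\]
is continuous in $t$ and defines an element of $\cM^\di$. Let $f\in C(Q)$ and $\epsilon>0$. Since $f$ is uniformly continuous and $d(q,\pi(q))\le2d(q,Q^\di)$, we have $|f-f\circ\pi|\le\epsilon$ on some open set $U\supseteq Q^\di$. Therefore
\[
\Big|\int_Qf\,d\mu(t)-\int_Qf\,d\mu^\di(t)\Big|
\le\epsilon\bar\mu(t)+2\|f\|_\infty\,\mu(t)(Q\setminus U)+\|f\|_\infty|\bar\mu(t)-K^\di| ,
\]
and the right-hand side tends to $\epsilon K^\di$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
These theorems describe every nonzero solution. Indeed, by \eqref{rep} the support does not change in time, so $Q$ may be replaced by $\operatorname{supp}\mu(0)$.
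\end{remark}

\begin{example}
Let $Q=[0,1]$, $D\equiv1$ and $B(s,q)=\exp\big((5-4q)(1+q-s)\big)$. Then (A1)--(A3) hold with $K(q)=1+q$ and $Q^\di=\{1\}$. Assumption (A4) fails because $\cR(1,\frac12)=e^{3/2}>e=\cR(1,1)$. Nevertheless, $\mu(t)\to2\delta_1$ whenever $1\in\operatorname{supp}\mu(0)$.
\end{example}

\section{Discrete strategies and small mutations}
\label{sec:disc}

Let $Q=\{q_1,\dots,q_N\}$. We write $B_j$, $D_j$, $G_j$, $K_j$ for the data of strategy $q_j$, and put $x_j(t)=\mu(t)(\{q_j\})$ and $\bar x=\sum_jx_j$. A mutation kernel is now a row stochastic matrix $\gamma$, and \eqref{M} reads
\begin{equation}
\label{discrete}
x_j'=f_j(x,\gamma):=\sum_{i=1}^NB_i(\bar x)\,x_i\gamma_{ij}-D_j(\bar x)\,x_j,\qquad x\in\R_+^N .
\end{equation}
Pure selection corresponds to the identity matrix $\I$. For every $\gamma$,
\begin{equation}
\label{total}
\bar x'=\sum_{j=1}^NG_j(\bar x)\,x_j,\qquad x_j'\ge\big(\gamma_{jj}B_j(\bar x)-D_j(\bar x)\big)x_j .
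\end{equation}
So solutions exist for all $t\ge0$, stay in $\R^N_+$, and keep positive components positive. As in \cite{ACT}, we assume:
\begin{itemize}
\item[{\bf (A5)}] $K_1>0$, and $K_1>K_j$ for $j\ge2$.
\item[{\bf (A6)}] All $B_j$ and $D_j$ are of class $C^1$ on $\R_+$, and $G_1'(K_1)<0$.
\end{itemize}

The following is \cite[Thm.~6.3]{ACT}. It is derived there from robust persistence, a Lyapunov function on an attractor, and a perturbation theorem of Smith and Waltman \cite{SW}. Since Theorem \ref{main} does not require (A4), we can start from it directly. Steps 1 and 3 are the usual perturbation argument, in the spirit of \cite{SW}.

\begin{theorem}
\label{finite}
Assume (A1)--(A3), (A5) and (A6), and let $x^\di=(K_1,0,\dots,0)$. For every row stochastic $\gamma$ sufficiently close to $\I$, system \eqref{discrete} has a locally asymptotically stable equilibrium $x^*_\gamma$ that attracts all solutions with $x_1(0)>0$. Moreover, $x^*_\gamma\to x^\di$ as $\gamma\to\I$.
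\end{theorem}

\begin{proof}
{\em Step 1: The flow contracts near $x^\di$.}
The Jacobian matrix $J$ of $f(\cdot,\I)$ at $x^\di$ is triangular, with negative diagonal entries $K_1G_1'(K_1)$ and $G_j(K_1)$, $j\ge2$. For the inner product $\langle y,z\rangle=\int_0^\infty e^{tJ}y\cdot e^{tJ}z\,dt$ and its norm $|\cdot|$, we have $\langle Jy,y\rangle=-\frac12\,y\cdot y\le-2\alpha|y|^2$ with some $\alpha>0$. Since $\partial f/\partial x$ is continuous, there is $r>0$ such that, for all $\gamma$ near $\I$,
\[
\langle f(x,\gamma)-f(y,\gamma),x-y\rangle\le-\alpha|x-y|^2
\]
on the convex compact set $W=\{x\in\R^N_+;\ |x-x^\di|\le r\}$. In particular,
\begin{equation}
\label{inward}
\langle f(x,\gamma),x-x^\di\rangle\le|x-x^\di|\,\big(|f(x^\di,\gamma)|-\alpha|x-x^\di|\big),\qquad x\in W.
\end{equation}
As $f(x^\di,\I)=0$, we have $|f(x^\di,\gamma)|<\alpha r$ for $\gamma$ near $\I$. Then $W$ is forward invariant by \eqref{inward}, and the time-$t$ maps are commuting contractions of $W$ with constants $e^{-\alpha t}$. Their common fixed point $x^*_\gamma$ is an equilibrium that attracts $W$. By \eqref{inward}, $|x_\gamma^*-x^\di|\le|f(x^\di,\gamma)|/\alpha<r$. So $x^*_\gamma$ is locally asymptotically stable and tends to $x^\di$ as $\gamma\to\I$.

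\medskip\noindent
{\em Step 2: Solutions meet a fixed compact set.}
Choose $c\in(0,K_1)$ and $\eta>0$ with $G_j(c)\le-\eta$ for all $j\ge2$. Choose $\epsilon\in(0,c)$ with $G_1(c)\epsilon<\eta(c-\epsilon)$, and put
\[
C=\{x\in\R_+^N;\ x_1\ge\epsilon,\ \bar x\le K_1+1\}.
\]
Since $G_1(c)>0$, we have $\beta:=\gamma_{11}B_1(c)-D_1(c)>0$ for $\gamma$ near $\I$. Suppose that, for such a $\gamma$, a solution with $x_1(0)>0$ never meets $C$. By \eqref{total} and $\max_jG_j(K_1+1)<0$, eventually $\bar x\le K_1+1$, and hence $x_1<\epsilon$. From then on, whenever $\bar x\ge c$,
\[
\bar x'\le G_1(c)x_1-\eta(\bar x-x_1)\le G_1(c)\epsilon-\eta(c-\epsilon)<0 .
\]
So eventually $\bar x\le c$, and \eqref{total} gives $x_1'\ge\beta x_1$. Thus $x_1\to\infty$, a contradiction.

\medskip\noindent
{\em Step 3: Solutions starting in $C$ enter $W$.}
For $\gamma=\I$, the solution starting at $u\in C$ converges to $x^\di$ by Theorem \ref{main}, so $|x(T)-x^\di|<r$ for some $T$. By continuous dependence, this inequality persists for initial values near $u$ and matrices near $\I$. Finitely many such neighborhoods cover $C$. Hence, for all $\gamma$ near $\I$, every solution that meets $C$ enters $W$, and then converges to $x^*_\gamma$.
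\end{proof}

\section{Concluding Remarks}
\label{sec:concl}

Section \ref{sec:pure} uses three properties of the net growth rate: it is continuous, it is nonincreasing in the population size, and it changes sign at the carrying capacity. The Lipschitz conditions in (A1)--(A2) serve only to make the equation well posed. The carrying capacity alone decides the outcome of pure selection, however the reproduction numbers are ordered at other population sizes and whether or not the fittest strategies are isolated.

Inequality \eqref{key} depends on the representation \eqref{rep}, which is not available when mutations occur. We have treated mutations only as a perturbation on finite strategy spaces. The results of \cite{ACT} on persistence and on directed mutation kernels are not reproved here.

\end{document}
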